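# Invariance of the Gibbs measure for the Hartree equation on $\mathbb T^3$ via the linearized flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the theorem of Deng, Nahmod and Yue on global strong solutions and invariance of the Gibbs measure for the Hartree equation on $\mathbb T^3$, for potentials of order $\beta<1$ close to $1$. We show that the linearized Galerkin flow grows by at most $N^{1/100}$ along a typical trajectory, and that this linear estimate implies the theorem. There is no ansatz, induction on scales, or nonlinear local theory.

## 1. Introduction

### 1.1 The theorem

Give $\mathbb T^3$ its normalized measure and write $u_k$ for Fourier coefficients. The letters $L,M,N,P,Q$ denote dyadic integers. Let $\Pi_N$ be the projection onto $\langle k\rangle\le N$, with range $\mathcal V_N$, and let $\Delta_N=\Pi_N-\Pi_{N/2}$. Let $V$ be real and even, with
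$$V_0=1,\qquad |V_k|\lesssim\langle k\rangle^{-\beta}.$$
Let $\Phi^N_tu_0$ be the solution with data $\Pi_Nu_0$ of
$$(i\partial_t+\Delta)u=\Pi_N[(V*|u|^2)u]-\sigma_Nu-\mathcal C_Nu.\tag{1}$$
Here $\sigma_N=\sum_{\langle \ell\rangle\le N}\langle \ell\rangle^{-2}$, and $\mathcal C_N$ is the Fourier multiplier $\sum_{\langle \ell\rangle\le N}V_{k-\ell}\langle \ell\rangle^{-2}$.

Let $\rho$ be the law of $\sum_k g_k\langle k\rangle^{-1}e^{ik\cdot x}$, where the $g_k$ are independent standard complex Gaussians. Colons denote Wick ordering with respect to $\rho$. The right side of (1) is $\partial H_N/\partial\bar u$, where
$$H_N(u)=\frac12\sum_{\substack{k_1-k_2+k_3=k_4\\ \langle k_i\rangle\le N}}V_{k_1-k_2}:\!u_{k_1}\bar u_{k_2}u_{k_3}\bar u_{k_4}\!:.$$
Put $\nu_N=\mathcal Z_N^{-1}e^{-H_N}\rho$, a probability measure. Its marginal on $\mathcal V_N$, also written $\nu_N$, is invariant under (1). Existence of the Gibbs measure is expressed by
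$$\sup_N\int e^{-2H_N}\,d\rho<\infty.\tag{G}$$
For $1/2<\beta<1$ one has $\|H_N-H_{N/2}\|_{L^2(\rho)}\lesssim N^{1/2-\beta}$ (see Lemma 2), so $H_N$ converges almost surely to a finite limit $H$. By Jensen's inequality $\mathcal Z_N\ge1$. Under (G), the densities $d\nu_N/d\rho$ are therefore bounded in $L^2(\rho)$, and they converge almost surely and in $L^1$ to the strictly positive density of the Gibbs measure $\nu=\mathcal Z^{-1}e^{-H}\rho$.

**Theorem 1.** *There is $\beta_0<1$ such that, if $\beta\ge\beta_0$ and (G) holds, there is a Borel set $\Sigma\subset H^{-1/2-}$ with $\nu(\Sigma)=1$ and the following properties.*

1. *For $u_0\in\Sigma$, the limit $u(t)=\Phi_tu_0=\lim_N\Phi_t^Nu_0$ exists in $C([-T,T];H^{-1/2-\delta})$ for all $T,\delta>0$.*
2. *The limit solves the renormalized equation: the right side of (1), evaluated at $\Pi_Nu(t)$, converges to $(i\partial_t+\Delta)u$ in $L^1_{\rm loc}(\mathbb R;H^{-2})$.*
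3. *$\Phi_t\Sigma=\Sigma$ and $\Phi_{t+s}=\Phi_t\Phi_s$ for all real $s,t$.*
4. *$\nu(\Phi_tE)=\nu(E)$ for all $t$ and all Borel sets $E\subset\Sigma$.*

This contains Theorem 1.3 of Deng, Nahmod and Yue [8]. Their theorem concerns the measure of their Proposition 1.2, which they quote from [7, 15]. The conclusion of that proposition implies (G): if the normalized densities converge in $L^2$, then $\mathcal Z_N$ is bounded, because $H$ is finite.

The appendix proves (G) for the potentials of [7, 15] in our range of $\beta$, and whenever all $V_k\ge0$. It also shows that $V\ge0$ alone does not guarantee that the measure exists. The dynamical argument needs no sign condition.

### 1.2 Previous work and what is new

Bourgain [5] treated $\beta>2$. An unpublished proof by Bringmann for $\beta>3/2$ is reported in [8]. To my knowledge, [8] has the best range and the only previous proof reaching $\beta<1$. It uses the random averaging operators of [9], the tensor estimates of [10], an additional critical term in the ansatz, and the globalization argument of [9]. Recent results for related models also use random averaging operators [11, 18]. The general method of [2] gives global solutions, but does not give convergence of the approximations.

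The new contribution here is the proof, which has two parts.

* **A linear estimate (Proposition 4).** Along a typical trajectory, the gauged Galerkin flow has derivative at most $N^{1/100}$ in $L^2$. The probabilistic inputs are Gaussian estimates at a single time, which invariance of $\nu_N$ transfers to all times.
* **A stability principle (Proposition 9).** The derivative of the flow depends only on modes up to $N$. The truncation error is centred in the remaining modes, so pairing the two gains almost $N^{-1/2}$.

We never estimate the nonlinear equation for a difference of solutions. This removes the ansatz, the induction on scales, the multilinear case analysis and the local-to-global step. No divisor bound or Strichartz estimate is needed, and no result of [8, 9, 10] is used. As in [8], $\beta_0$ is not optimized.

Several ideas come from earlier work.

* Taking a priori bounds from the truncated invariant measures follows Bourgain and Bulut [6].
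* Section 5 is in the spirit of DiPerna–Lions theory; see [1].
* The two cancellations in Section 4.4 correspond to the unitarity cancellation of [5, 8] and to the treatment of the resonant term at the end of [8]. We express them through density matrices, as in [14].
* Bounding random matrices by the flattenings of a tensor is as in [10]. For its derivation from the Khintchine inequality, see [13].

### 1.3 Standard tools

**(T1) Gaussian polynomials [12].** All finite moments of a Hilbert-valued Gaussian polynomial of bounded degree are comparable. The second moment of a homogeneous Wick polynomial in the $g_k,\bar g_k$ is at most a constant times the sum of the squared norms of its coefficients.

**(T2) Noncommutative Khintchine inequality** (see [17, §3.1]). For matrices $A_p$ with at most $d$ rows and columns, and $q\ge2$,
$$\Big\|\sum g_pA_p\Big\|_{L^q({\rm op})}\lesssim\sqrt{q+\log d}\ \max\Big(\Big\|\sum A_pA_p^*\Big\|,\Big\|\sum A_p^*A_p\Big\|\Big)^{1/2}.$$

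**(T3) Lattice sums.** If $0<a,b<3<a+b$, then $\sum_p\langle p\rangle^{-a}\langle p+m\rangle^{-b}\lesssim\langle m\rangle^{3-a-b}$. A plane or sphere contains $O(r^2)$ lattice points with $\langle p\rangle\le r$, since two suitable coordinates determine the third up to two choices. Hence the sum of $\langle p\rangle^{-2}$ over these points is $O(\log 2r)$.

## 2. Notation

We may decrease $\beta$, so let $\beta=1-\varepsilon$ with $\varepsilon>0$ a sufficiently small absolute constant. Put
$$\eta=1/50,\qquad\kappa=10^{-5},\qquad\gamma=\sqrt\varepsilon .$$
The constants in exponents $O(\varepsilon)$ and $O(\gamma)$ are absolute. Unlabelled norms are $L^2_x$, $\ell^2$ or operator norms. Throughout, $N$ is large.

**The gauge.** The mass $\mu_N(u)=\|\Pi_Nu\|^2-\sigma_N$ is conserved by (1). On $\mathcal V_N$, set
$$\Psi_tu=\Psi_t^Nu=e^{it\mu_N(u)}\Phi_t^Nu.$$
This is the Hamiltonian flow of $\|\nabla u\|^2+H_N-\mu_N^2/2$. It is symplectic, preserves $\nu_N$, and commutes with constant phase rotations.

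Write $m\sim L$ for $L\le|m|<2L$. Let $V^L$ be the part of $V$ with these frequencies, and $V'=\sum_LV^L$. Define $\mathcal C_P^L$ like $\mathcal C_P$, with $V^L$ in place of $V$. For $u\in\mathcal V_N$ and $P\le N$, put
$$\mathcal N^{L,\le P}(u)=\Pi_N[(V^L*|\Pi_Pu|^2)u]-\mathcal C^L_P\Pi_Pu .$$
For $\langle k\rangle\le N$, its $k$-th coefficient is
$$\sum_{m\sim L}V_m\sum_{\langle p\rangle,\langle p+m\rangle\le P}:\!u_{p+m}\bar u_pu_{k-m}\!:.$$
Let $\mathcal N^{L,P}=\mathcal N^{L,\le P}-\mathcal N^{L,\le P/2}$, which vanishes unless $L\le2P$, and let $\mathcal N^L=\mathcal N^{L,\le N}$. Then $a(t)=\Psi_tu$ solves
$$(i\partial_t+\Delta)a=\mathcal N_N(a),\qquad \mathcal N_N(a):=\sum_L\mathcal N^L(a)-\langle\nabla\rangle^{-2}a.\tag{2}$$

**Pieces of the linearization.** Let $L_*$ be the smaller of $N$ and the least dyadic number $\ge L^{1+\eta}$. Put
$$\mathcal T(f,g,h)_k=\sum_{\substack{k_1-k_2+k_3=k\\k_2\ne k_3}}V^L_{k_1-k_2}f_{k_1}\bar g_{k_2}h_{k_3}.$$
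With $b=\Pi_{L_*}u$, define a real-linear operator on $\mathcal V_N$ by
$$A^L(u)w=\Pi_N[\mathcal T(w,b,b)+\mathcal T(b,w,b)+\mathcal T(b,b,w)].$$
For $m\sim L$ and $\tau\in\mathbb Z$, define
$$(S_{L,P}(f)w)_{m,\tau}=\sum_{p:\ |p+m|^2-|p|^2=\tau}\overline{(\Delta_Pf)_p}\,w_{p+m}.$$
This sum runs over a plane. Finally, put
$$d^P=|\Pi_Pu|^2-|\Pi_{P/2}u|^2,\qquad \zeta^L_k=\sum_{\langle\ell\rangle\le L_*}V^L_{k-\ell}:\!|u_\ell|^2\!:,$$
$$c_\ell(k)=\langle k\rangle^{2\kappa-1}\sum_LV^L_{k-\ell}\mathbf 1_{\langle k\rangle,\langle\ell\rangle\le L_*}.$$
By (T3), the real vectors $c_\ell\in\ell^2(\mathbb Z^3)$ satisfy $\|c_\ell\|\lesssim\langle\ell\rangle^{-1/2+2\kappa+\varepsilon}$.

## 3. Gaussian estimates at a fixed time

Each quantity in the next lemma is the norm of a polynomial $F$ on $\mathcal V_N$ of degree at most four. Its *scale* $M_F$ is the largest of its parameters $L,L',M,P,\langle k\rangle$. The cutoff $N$ is not counted. Each $F$ depends only on modes of size $O(M_F^2)$, and there are $O(M^C)$ polynomials of scale at most $M$.

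We write $\|F\|\prec B_F$ if
$$\|F\|_{L^q(\rho)}\le C_{q,\delta}M_F^\delta B_F\quad\text{for all }q<\infty,\ \delta>0,$$
uniformly in $N$ and in the parameters.

**Lemma 2.**

(a) $|u_k|\prec\langle k\rangle^{-1}$ and $|\mathcal N^{L,P}(u)_k|\prec L^{1/2+\varepsilon}P^{-1/2}\langle k\rangle^{-1}$. Both $|H_P-H_{P/2}|$ and $|\mu_P-\mu_{P/2}|$ are $\prec P^{-1/2+\varepsilon}$.

(b) $\sup_{m\ne0}|d^P_m|\prec P^{-1/2}$, $\ \|V^L*d^P\|_\infty\prec L^{1/2+\varepsilon}P^{-1/2}$, and $\sup_k|\zeta_k^L|\prec L^{-\beta}$.

(c) With $v=\Delta_Mu$, and suprema over $e,q\in\mathbb Z^3$ and $j\in\mathbb Z$,
$$\sup_{0<|e|\le2M,\,j,\,q}\Big|\sum_{k\cdot e=j}:\!v_{k+q}\bar v_k\!:\Big|\prec M^{-1},\qquad \sup_{q\ne0}\Big\|\sum_\ell c_\ell v_{\ell+q}\bar v_\ell\Big\|\prec M^{-1+2\kappa+\varepsilon}.$$

(d) Let $f$ be $u$, $\langle\nabla\rangle^{-2}u$, or $P^{2\varepsilon}\mathcal N^{L',P}(u)$. Let $f_I$ be its Fourier restriction to a nonempty intersection $I$ of a lattice cube with $\{M/2<\langle k\rangle\le M\}$. Then
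$$\|e^{is\Delta}f_I\|_{L^\infty_{s,x}}\prec|I|^{1/2}M^{-1+3\varepsilon},$$
$$\big\|V^L*\big(e^{is\Delta}\Pi_{L_*}f\cdot\overline{e^{is\Delta}\Pi_{L_*}u}\big)\big\|_{L^\infty_{s,x}}\prec L^{\eta+5\varepsilon}.$$

(e) $\|S_{L,P}(u)\|\prec1+L^{3/2}/P$.

(f) For $h=L^{-1/4}$,
$$\Big\|\frac1h\int_0^he^{-is\Delta}A^L(e^{is\Delta}u)e^{is\Delta}\,ds\Big\|\prec L^{-1/4+\eta}\log^2N.$$

(g) For $h=L^{-5/3}$,
$$\Big|\frac1h\int_0^he^{is|k|^2}\mathcal N^{L,\le L_*}(e^{is\Delta}u)_k\,ds\Big|\prec L^{-1/6+\varepsilon}\langle k\rangle^{-1}.$$

*Proof.* Each supremum involves polynomially many indices or a trigonometric polynomial of degree $O(M_F^C)$. It costs $M_F^{C/q}$ in $L^q$, by a union bound or Bernstein's inequality. By (T1), second moments therefore suffice except in (e) and (f).

(a), (b), (c). The sum of $\langle p\rangle^{-2}\langle p+m\rangle^{-2}$ over $P/2<\max(\langle p\rangle,\langle p+m\rangle)\le P$ is $O(P^{-1})$. This bounds the variance of $d^P_m$, and gives
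$$\mathbb E|\mathcal N^{L,P}_k|^2\lesssim L^{-2\beta}P^{-1}\sum_{m\sim L}\langle k-m\rangle^{-2}\lesssim\frac{L^{1+2\varepsilon}}{P(L+\langle k\rangle)^2},\tag{3}$$
$$\mathbb E|H_P-H_{P/2}|^2\lesssim P^{-1}\sum_{|m|\le2P}\langle m\rangle^{-2\beta-1}\lesssim P^{1-2\beta}.$$
The other bounds follow directly from (T1). In (c), each product has variance $O(M^{-4})$, and the two sums have $O(M^2)$ and $O(M^3)$ terms.

(d) By (3), $\mathbb E|f_k|^2\lesssim\langle k\rangle^{-2+6\varepsilon}$. The law of $(u,f)$ is translation invariant, so the $f_k$ are orthogonal. This gives the first bound. By translation invariance again, the second expression has the same second moment at every $x$. That moment equals the expectation of its squared $L^2_x$ norm, which is $O(L^{-2\beta}L_*\cdot L_*^{1+6\varepsilon})$ by Plancherel, Hölder and (T1).

(e) Write $S_{L,P}(u)=\sum_p\bar g_pS_p$. Both $\sum S_p^*S_p$ and $\sum S_pS_p^*$ are diagonal. Their entries are sums of $\langle p\rangle^{-2}$ over the part of the $P$-th shell lying, respectively, in a ball of radius $2L$ or in a plane. They are $O(L^3/P^2)$ and $O(1)$. Apply (T2).

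(f) Averaging multiplies each term of $\mathcal T$ by a function of
$$\Omega=|k|^2-|k_1|^2+|k_2|^2-|k_3|^2=2(k_1-k_2)\cdot(k_3-k_2)$$
of size $O(\langle h\Omega\rangle^{-1})$. The sum of these factors over $|\Omega|\lesssim N^2$ is $O(h^{-1}\log N)$. It suffices to bound the part with fixed $\Omega$ by $L^{-\beta}L_*^{1/2}\log N$.

Each of its three terms is a matrix $B(u,u)$ applied to $w$ or $\bar w$, where $B$ is real-bilinear and $\mathbb EB(u,u)=0$. If $u'$ is an independent copy of $u$, then $B(u,u)=\mathbb E'B(u+u',u-u')$, and $u\pm u'$ are independent. So we may take the two Gaussian factors independent.

Call their indices $p,q$, and call the output and input indices $x,y$. Two applications of (T2) bound the moments by $\log N$ times the largest norm of the coefficient tensor, viewed as a matrix in the four ways
$$x\,|\,ypq,\qquad xpq\,|\,y,\qquad xp\,|\,yq,\qquad xq\,|\,yp.$$
The entries are $O(L^{-\beta}\langle p\rangle^{-1}\langle q\rangle^{-1})$, with $\langle p\rangle,\langle q\rangle\le L_*$. Any three indices determine the fourth. Since $k_2\ne k_1,k_3$, any two indices confine each of the others to a plane or a sphere.

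In the first two matrices, the rows or the columns have disjoint supports. By (T3) their squared norms are $O(L^{-2\beta}L_*\log2L_*)$. For the third, Cauchy–Schwarz over the support gives
$$\sum\frac{|U_{xp}||U'_{yq}|}{\langle p\rangle\langle q\rangle}\le\Big(\sum\frac{|U_{xp}|^2}{\langle q\rangle^2}\Big)^{1/2}\Big(\sum\frac{|U'_{yq}|^2}{\langle p\rangle^2}\Big)^{1/2}\lesssim\log(2L_*)\|U\|\|U'\|.$$
The fourth is symmetric.

(g) Now $\Omega=2m\cdot(k-m-p)$, and the second moment is
$$\lesssim L^{-2\beta}\sum_{m\sim L}\langle k-m\rangle^{-2}\sum_p\langle h\Omega\rangle^{-2}L^{-2}\big(\langle p\rangle^{-2}+\langle p+m\rangle^{-2}\big).$$
Choose a coordinate with $|m_i|\ge L/2$. Summing $\langle h\Omega\rangle^{-2}$ in $p_i$ gives $O((hL)^{-1})=O(L^{2/3})$. The other two coordinates give $O(\log2L_*)$. The total is $O(L^{-1/3+2\varepsilon}\langle k\rangle^{-2}\log 2L_*)$. ∎

Fix $T\ge1$. For $0<\delta\le\varepsilon$, collect all these bounds in
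$$K_\delta(u)=\max\Big(1,\max_F\frac{\|F(u)\|}{M_F^\delta B_F}\Big),\qquad\mathcal K_\delta(u)=\sup_{|t|\le T}K_\delta(\Psi_tu).$$
Both functions are locally Lipschitz on $\mathcal V_N$.

**Lemma 3.** *For every $q<\infty$, $\|\mathcal K_\delta\|_{L^q(\nu_N)}$ is bounded uniformly in $N$. Almost everywhere,*
$$\|\nabla\mathcal K_\delta(u)\|\lesssim\mathcal K_{\delta/2}(u)^{C_\delta}\sup_{|t|\le T}\|D\Psi_t(u)\|.$$

*Proof.* Normalize $B_F=1$. The Hermite coefficients of $F$ are bounded by $\|F\|_{L^2(\rho)}$, so $\|DF(u)\|\lesssim M_F^C(1+\|\Pi_{CM_F^2}u\|)^3$. Also
$$\sup_t\|F(\Psi_tu)\|^q\le\|F(u)\|^q+q\int_{-T}^T\|F(\Psi_tu)\|^{q-1}\|DF(\Psi_tu)\|\,\|\Pi_{CM_F^2}\partial_t\Psi_tu\|\,dt.$$
By invariance, (G), (3) and Hölder, the $\nu_N$-expectation is $O(M_F^{C+q\delta/2})$, with the exponent $C$ independent of $q$. Multiply by $M_F^{-q\delta}$ and sum over $F$, taking $q$ large.

Where $\mathcal K_\delta=1$, its gradient vanishes if it exists. At any other point of differentiability, let $(F,t)$ attain the maximum. Then
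$$\|\nabla\mathcal K_\delta(u)\|\le\|DF(\Psi_tu)\|\,\|D\Psi_t(u)\|\lesssim M_F^C\mathcal K_{\delta/2}(u)^3\|D\Psi_t(u)\|.$$
Finally $M_F^\delta\le\|F(\Psi_tu)\|\le M_F^{\delta/2}\mathcal K_{\delta/2}(u)$, so $M_F\le\mathcal K_{\delta/2}(u)^{2/\delta}$. ∎

## 4. The linearized flow

This section is deterministic. Put
$$\lambda=(\log N)^{1/2},\qquad\Lambda=(\log N)^\theta,$$
where $0<\theta\le1/2$ is small depending on $\varepsilon$.

**Proposition 4.** *Let $N\ge N_0(T)$ and $\mathcal K_\varepsilon(u)\le\Lambda$. Put $a(t)=\Psi_tu$ and $w(t)=D\Psi_t(u)w_0$. Then*
$$\sup_{|t|\le T}\|w(t)\|+\|V'*2\operatorname{Re}(\bar aw)\|_{L^2([-T,T]\times\mathbb T^3)}\le N^{1/100}\|w_0\|.$$

We work on $[0,T]$; negative times are treated identically. **In this section $\lesssim$ allows a factor $C_T\Lambda^C$**, with the exponent $C$ absolute. We choose $\theta$ so that all these factors are $o(\lambda^\varepsilon)$.

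Write $a^P=\Delta_Pa$, $W^L=V^L*|a|^2$ and $W=\sum_LW^L$. The bounds of Lemma 2 hold at each $a(t)$ with a loss $M_F^\varepsilon$. Summing over $L',P$ shows that (d) also holds for $f=\mathcal N_N(a)$, with $O(\varepsilon)$ in the exponents. In particular, for $f\in\{a(t),\mathcal N_N(a(t))\}$,
$$|f_k|\lesssim\langle k\rangle^{-1+O(\varepsilon)},\qquad\|e^{is\Delta}\Pi_Mf\|_\infty\lesssim M^{1/2+O(\varepsilon)},\qquad|W_m|\lesssim\langle m\rangle^{-3/2+O(\varepsilon)}.\tag{4}$$
The last bound comes from (b).

### 4.1 Norms

For Hilbert-valued functions on $\mathbb R$, let $\|F\|_\pm^2=\int(\lambda^2+\xi^2)^{\pm1/2}\|\hat F(\xi)\|^2d\xi$. For $f$ on $[0,T]$, let $f^{\rm ext}$ be its extension by the constants $f(0)$ and $f(T)$. Define
$$\|f\|_X=\|e^{-\lambda|t|}f^{\rm ext}\|_+,\qquad\|f\|_Y=\|e^{-\lambda t}\mathbf 1_{[0,T]}f\|_-,\qquad\|f\|_Z=\|e^{-\lambda t}f\|_{L^2(0,T)}.$$
For a family $B(t)$ of real-linear operators, let $\|B\|_{\mathcal M}$ be the norm of $f\mapsto Bf$ from $X$ to $Y$.

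**Lemma 5.**

(a) $\|f\|_Y\le\lambda^{-1/2}\|f\|_Z\le\lambda^{-1}\|f\|_X$, and $\|f\|_X\le2\|f(0)\|+\|\dot f\|_Y$.

(b) Multiplication by $B$ has norm $\lesssim\|B\|_\infty^{1/2}(\|B\|_\infty+\|\dot B\|_\infty)^{1/2}$ on $X$ and on $Y$.

(c) $\|B\|_{\mathcal M}\lesssim\min\big(\lambda^{-1}\|B\|_\infty,\ \lambda^{-1/2}\|B\|_\infty^{1/2}\|\int_0^tB\|_\infty^{1/2}\big)$.

(d) If $\tau$ runs over $n$ distinct integers, then
$$\Big\|\sum_\tau e^{-i\tau t}f_\tau\Big\|_Z\lesssim(n/\lambda)^\varepsilon\|(f_\tau)_\tau\|_X,\qquad\|(e^{i\tau t}f)_\tau\|_Y\lesssim(n/\lambda)^\varepsilon\|f\|_Z .$$

*Proof.* (a) Use Plancherel and the identity
$$(\partial_t+\lambda)(e^{-\lambda|t|}f^{\rm ext})=2\lambda e^{\lambda t}\mathbf 1_{t<0}f(0)+e^{-\lambda t}\mathbf 1_{[0,T]}\dot f.$$

(b) Interpolate the $L^2$ and $H^1$ bounds for multiplication by $B^{\rm ext}$, and dualize.

(c) The first bound follows from (a). For the second, consider $\operatorname{Re}\int_0^T\langle BF,G\rangle$ with $\|F\|_+=\|G\|_+=1$. Split $F$ and $G$ at $|\xi|=D$. Terms with a high-frequency factor are $O((\lambda D)^{-1/2}\|B\|_\infty)$. Integration by parts on $\mathbb R$ bounds the remaining term by $O((D/\lambda)^{1/2}\|\int_0^tB\|_\infty)$. Optimize $D$.

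(d) Use Cauchy–Schwarz on the Fourier side and $\sum_\tau(\lambda+|\xi-\tau|)^{-1}\lesssim(n/\lambda)^{2\varepsilon}$. ∎

For a function $f(t,x)$, the norms $X$ and $Y$ are always applied to the *profile* $\tilde f_k=e^{it|k|^2}f_k$. By (2), (4) and Lemma 5(b),
$$\text{multiplication by }\tilde a_k\text{ has norm }\lesssim\langle k\rangle^{-1+O(\varepsilon)}\text{ on }X\text{ and on }Y.\tag{5}$$

### 4.2 The coefficients

**Lemma 6.** Let $w$ and $\varphi$ be arbitrary, with $\varphi$ supported on frequencies $m\sim L$.

(i) We have
$$\|((\overline{a^P}w)_m)_{m\sim L}\|_Z\lesssim b_{L,P}\|w\|_X,\qquad\|\varphi a^P\|_Y\lesssim b_{L,P}\|\varphi\|_Z,$$
where $b_{L,P}=\lambda^{-\varepsilon}(LP)^{O(\varepsilon)}L^{1/2}$, with an additional factor $L^{-\eta/2}$ if $P>L_*$.

(ii) $\|A^L(a)w\|_Y\lesssim\lambda^{-1/6}L^{-\eta}\|w\|_X$ for $w$ with values in $\mathcal V_N$.

(iii) $\|e^{it|k|^2}\mathcal N^L(a)_k\|_{\mathcal M}\lesssim L^{-\eta/4+O(\varepsilon)}\langle k\rangle^{-1+O(\varepsilon)}$.

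(iv) $\|e^{i\tau t}W_m\|_{\mathcal M}\lesssim|\tau|^{-1/8+O(\varepsilon)}$ for $|\tau|\ge1$.

*Proof.* (i) Write $S=S_{L,P}$, and note that $\|S(e^{is\Delta}f)\|=\|S(f)\|$. Let $f\in\{a,\mathcal N_N(a)\}$. Cut the $P$-th shell into pieces $I$ by cubes of side $L$. Let $I'$ be the $2L$-neighbourhood of $I$. A plane meets $O(1+P^2/L^2)$ pieces. Cauchy–Schwarz, Plancherel in $(s,x)$ and Lemma 2(d) give
$$\|S(f)w\|^2\lesssim\Big(1+\frac{P^2}{L^2}\Big)\sum_I\|e^{is\Delta}f_I\|_{L^\infty_{s,x}}^2\|w_{I'}\|^2\lesssim LP^{O(\varepsilon)}\|w\|^2.$$
Thus $S(\tilde a)$ and its time derivative are $\lesssim L^{1/2}P^{O(\varepsilon)}$. If $P>L_*$, Lemma 2(e) improves the first of these bounds by $L^{-\eta}$. Now
$$(\overline{a^P}w)_m=\sum_\tau e^{-i\tau t}(S(\tilde a)\tilde w)_{m,\tau},\qquad\widetilde{\varphi a^P}=S(\tilde a)^*(e^{i\tau t}\varphi_m)_{m,\tau},$$
with $|\tau|\lesssim L(L+P)$. Apply Lemma 5(b) and (d).

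For (ii) and (iii) we compare $a$ with a free wave on short intervals. For any polynomial $F$, equation (2) gives
$$F(a(t))-F(e^{i(t-t_0)\Delta}a(t_0))=\int_{t_0}^tDF\big(e^{i(t-s)\Delta}a(s)\big)\big[-ie^{i(t-s)\Delta}\mathcal N_N(a(s))\big]\,ds.\tag{6}$$

(ii) Both $A^L(a)$ and the integrand of (6) for $F=A^L$ have norm $\lesssim L^{\eta+O(\varepsilon)}$. Indeed, call the two coefficient functions in a term $b,b'$. Restoring the terms $k_2=k_3$ costs $L^{-\beta}\|b\|\|b'\|$. After that, terms with $w$ inside the convolution have norm $\lesssim L^{-\beta}\|b\|_\infty\|b'\|_\infty$. The others are multiplication by a function bounded in Lemma 2(d).

Put $B(t)=e^{-it\Delta}A^L(a(t))e^{it\Delta}$. Divide $[0,t]$ into intervals of length $L^{-1/4}$ and one shorter remainder. Use (6) and Lemma 2(f) on each full interval, and the bound on $\|B\|_\infty$ on the remainder. This gives
$$\Big\|\int_0^tB\Big\|\lesssim L^{-1/4+\eta+O(\varepsilon)}\log^2N.$$
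Combine the two bounds of Lemma 5(c) with weights $2/3$ and $1/3$:
$$\|B\|_{\mathcal M}\lesssim\lambda^{-5/6}(\log N)^{1/3}L^{\eta-1/24+O(\varepsilon)}\le\lambda^{-1/6}L^{-\eta}.$$

(iii) Every bound in this paragraph carries a further factor $\langle k\rangle^{-1+O(\varepsilon)}L^{O(\varepsilon)}$. By Lemma 2(a), $|\mathcal N^L_k|\lesssim1$ and $|\mathcal N^L_k-\mathcal N_k^{L,\le L_*}|\lesssim L^{-\eta/2}$. For $F=\mathcal N_k^{L,\le L_*}$, the integrand of (6) is $\lesssim L^{3/2+\eta}$. This follows from Lemma 2(d), (4), the bound $\|\mathcal C^L_{L_*}\|\lesssim L^\varepsilon$, and
$$|(\varphi f)_k|\le\|\varphi\|\Big(\sum_{m\sim L}|f_{k-m}|^2\Big)^{1/2}.$$
Using intervals of length $L^{-5/3}$ and Lemma 2(g), we find that the primitive of $e^{it|k|^2}\mathcal N_k^L$ is $\lesssim L^{-1/6+\eta}+L^{-\eta/2}$. Apply Lemma 5(c).

(iv) Take $P\approx\min(N,|\tau|^{1/4})$. By Lemma 2(b), $W_m$ differs from $W_m'=(V'*|\Pi_Pa|^2)_m$ by $\lesssim|\tau|^{-1/8+O(\varepsilon)}$, and $|W'_m|\lesssim1$. By (2) and (4), $|\partial_tW'_m|\lesssim P^{3+O(\varepsilon)}$. So the primitive of $e^{i\tau t}W'_m$ is $\lesssim|\tau|^{-1/4+O(\varepsilon)}$. Apply Lemma 5(c). ∎

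### 4.3 The perturbative terms

Let $w$ be as in Proposition 4. Put
$$\phi^{L,P}=V^L*2\operatorname{Re}(\overline{a^P}w),\qquad\psi^L_k=\mathbf 1_{\langle k\rangle\le L_*}\sum_{\langle\ell\rangle\le L_*}V^L_{k-\ell}\,2\operatorname{Re}(\bar a_\ell w_\ell).$$
Let $\phi^L=\sum_P\phi^{L,P}$, $\phi=\sum_L\phi^L$ and $\psi=\sum_L\psi^L$. We regard $\psi^L$ and $\zeta^L$ as real Fourier multipliers. Differentiating (2) gives
$$(i\partial_t+\Delta)w=\sum_LD\mathcal N^L(a)w-\langle\nabla\rangle^{-2}w,$$
$$D\mathcal N^L(a)w=\Pi_N[W^Lw+\phi^La]-\mathcal C_N^Lw=\psi^La+\mathcal E^L,\tag{7}$$
where
$$\mathcal E^L=A^L(a)w+(\zeta^L-\mathcal C^L_N+\mathcal C^L_{L_*})w+\Pi_N\Big[\sum_{P>L_*}(V^L*d^P)w+\sum_{\max(P,Q)>L_*}\phi^{L,P}a^Q\Big].$$
Here $\psi^La$ and $\zeta^Lw$ account for the terms $k_2=k_3$ omitted from $A^L$.

Two terms would lose a small power if estimated directly: $\psi a$, and $\phi^{L,P}$ with $P$ much larger than $L$. We treat them in Section 4.4. The second is included in the quantity to be bounded, $\mathcal X=\mathcal X_1+\mathcal X_2<\infty$, where
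$$\mathcal X_1=\sup_MM^{-\gamma}\|\Pi_Mw\|_X,\qquad\mathcal X_2=\sup_M\ \sup_{0<|m|<2M^{1/100}}M^\kappa\big\|(2\operatorname{Re}\overline{a^M}w)_m\big\|_Z .$$

**Lemma 7.** $\|\phi\|_Z\lesssim\mathcal X$, and $\|\Pi_M\mathcal E^L\|_Y\lesssim\lambda^{-\varepsilon}M^\gamma L^{-\eta/4}\mathcal X$.

*Proof.* If $P\ge L^{2/\kappa}$, then $\|\phi^{L,P}\|_Z\lesssim L^{3/2-\beta}P^{-\kappa}\mathcal X_2$. For smaller $P$, Lemma 6(i) gives $\|\phi^{L,P}\|_Z\lesssim L^{-\beta}b_{L,P}(LP)^\gamma\mathcal X_1$. Therefore
$$\sum_P\|\phi^{L,P}\|_Z\lesssim L^{-1/2+O(\gamma)}\mathcal X,\qquad\sum_{P>L_*}\|\phi^{L,P}\|_Z\lesssim L^{-1/2-\eta/2+O(\gamma)}\mathcal X.$$
This proves the first claim.

Only $Q\lesssim M+L$ contributes to $\Pi_M(\phi^{L,P}a^Q)$. By Lemma 6(i), the last sum in $\mathcal E^L$ thus contributes $\lesssim\lambda^{-\varepsilon}M^{O(\varepsilon)}L^{-\eta/2+O(\gamma)}\mathcal X$.

The other terms involve only modes of $w$ of size $O(ML^2)$, whose $X$ norm is $\lesssim(ML^2)^\gamma\mathcal X_1$. For $A^L$ use Lemma 6(ii). The remaining operators have norm $\lesssim L^{-\eta/2+O(\varepsilon)}$ at each time, by Lemma 2(b) and $\|\mathcal C_N^L-\mathcal C^L_{L_*}\|\lesssim L^{3-\beta}L^{-2-2\eta}$. For these use Lemma 5(a). ∎

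### 4.4 The density matrix

Put $\mathcal Y=N^{3\kappa}\|w_0\|+\mathcal X$. We prove
$$\|(\langle k\rangle^{2\kappa-1}\psi_k)_k\|_Z\lesssim\lambda^{-1/2}\mathcal Y,\qquad\mathcal X_2\lesssim\lambda^{-\varepsilon}\mathcal Y.\tag{8}$$
We work on one shell $M\le N$ at a time. Shells with $M=O(1)$ satisfy the required bounds by (4) and Lemma 5(a), so assume $M$ is large.

Put $R=M^{1/100}$, $\alpha=\Delta_Ma$ and $\omega=\Delta_Mw$. The superscript "lo" denotes a sum over $L\le R$. Let $e$ be zero or a primitive lattice vector with $|e|<2R$. Let $W_e$ be the part of $W^{\rm lo}$ with frequencies in $\mathbb Ze$; it vanishes if $e=0$. Since $\psi^{\rm lo}\alpha=0$, equations (2) and (7) give
$$(i\partial_t+\Delta)\alpha=W_e\alpha+f,\qquad(i\partial_t+\Delta)\omega=W_e\omega+(\phi^{\rm lo}+\psi)\alpha+f',$$
where
$$f=\Theta a+\Delta_M\sum_{L>R}\mathcal N^L(a),\qquad f'=\Theta w+[\Delta_M,\phi^{\rm lo}]a+\Delta_M\sum_{L>R}\mathcal E^L,$$
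$$\Theta=[\Delta_M,W_e]+\Delta_M\big(W^{\rm lo}-W_e-\mathcal C_N^{\rm lo}-\langle\nabla\rangle^{-2}\big).$$

Regard $\alpha,\omega$ as columns of Fourier coefficients, and set $\Gamma=\omega\alpha^*+\alpha\omega^*$. The operators $W_e$, $\phi^{\rm lo}$ and $\psi$ are self-adjoint, so
$$i\dot\Gamma=[-\Delta+W_e,\Gamma]+[\phi^{\rm lo}+\psi,\alpha\alpha^*]+E,\qquad E=f'\alpha^*+f\omega^*-\alpha f'^*-\omega f^*.\tag{9}$$

**Step 1: the error $E$.** Let $\mathcal B$ consist of those $k$ with $\langle k\rangle\le2M$ for which either

* $\langle k\rangle$ is within $2R$ of $M/2$ or of $M$, or
* $|k\cdot m|\le M^{1/2}$ for some $m\notin\mathbb Ze$ with $|m|<2R$.

There are $O(RM^2)$ points of the first kind. Any plane contains $O(RM)$ of them, since planar sections of a shell of thickness $O(R)$ have area $O(RM)$. There are $O(R^3M^{5/2})$ points of the second kind. If $e\ne0$, those in a plane $k\cdot e=j$ lie on $O(R^3M^{1/2})$ lines. Hence the weight
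$$\pi_k=M^{-5\kappa}\mathbf 1_{\langle k\rangle\le2M}+R^3\mathbf 1_{\mathcal B}(k)$$
satisfies
$$\sum_k\pi_k^2\lesssim M^{3-10\kappa},\qquad\sum_{k\cdot e=j}\pi_k^2\lesssim M^{2-10\kappa}\quad(e\ne0).\tag{10}$$

The matrix $\Theta_{k,k-m}$ is supported in $|m|<2R$, $\langle k\rangle\le2M$, and
$$\|e^{it(|k|^2-|k-m|^2)}\Theta_{k,k-m}\|_{\mathcal M}\lesssim R^{-3}\pi_k.$$
For $k\in\mathcal B$ this holds because the entries are bounded. For $k\notin\mathcal B$ the commutator vanishes and the diagonal entry is $O(R^3M^{-2})$. The other entries then have phase $|2k\cdot m-|m|^2|\ge M^{1/2}$, so Lemma 6(iv) bounds them by $M^{-1/16+O(\varepsilon)}$.

The term $[\Delta_M,\phi^{\rm lo}]a$ is supported on points of the first kind. Since $\sum_{|m|<2R}\|\phi_m\|_Z\lesssim R^{3/2}\mathcal X$, its $Z$ norm is $\lesssim R^2M^{O(\varepsilon)}\mathcal X$. The sums over $L>R$ gain $R^{-\eta/4}=M^{-5\kappa}$, by Lemmas 6(iii) and 7.

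Consequently there are numbers $x_k\ge0$, with $\|x\|_{\ell^2}\lesssim M^{O(\gamma)}\mathcal X$, such that
$$\|\tilde f_k\|_{\mathcal M}\lesssim M^{-1+O(\gamma)}\pi_k,\qquad\|\tilde f'_k\|_Y\le\pi_kx_k,\qquad\|\tilde\omega_k\|_X\le x_k.$$
Together with (5), this gives
$$\|e^{it(|k|^2-|k'|^2)}E_{kk'}\|_Y\lesssim M^{-1+O(\gamma)}(\pi_k+\pi_{k'})(x_k+x_{k'}).\tag{11}$$

**Step 2: the diagonal of $\Gamma$.** Take $e=0$ and put $p_M=\sum_\ell c_\ell\Gamma_{\ell\ell}$. Then $(\langle k\rangle^{2\kappa-1}\psi_k)_k=\sum_Mp_M$. Commutators with $\Delta$ and with $\psi$ vanish on the diagonal, so (9) gives
$$i\dot p_M=\sum_m\phi_m^{\rm lo}\sum_\ell c_\ell(\alpha_{\ell-m}\bar\alpha_\ell-\alpha_\ell\bar\alpha_{\ell+m})+\sum_\ell c_\ell E_{\ell\ell}.$$
Use Lemma 2(c) for the first sum, and (10) and (11) for the second. Since $\|p_M(0)\|\lesssim M^{2\kappa+O(\varepsilon)}\|w_0\|$, Lemma 5(a) yields
$$\|p_M\|_X\lesssim M^{2\kappa+O(\gamma)}\big(\|w_0\|+(R^{3/2}M^{-1}+M^{-5\kappa})\mathcal X\big).$$
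Summing over $M$ and using Lemma 5(a) again proves the first half of (8).

**Step 3: sums of $\Gamma$ over planes.** Take $e\ne0$. For $n,j\in\mathbb Z$ and $q\in\mathbb Z^3$, put
$$r_{n,j}=\sum_{k\cdot e=j}\Gamma_{k+ne,k},\qquad D_{q,j}=\sum_{k\cdot e=j}\alpha_{k+q}\bar\alpha_k.$$
On this plane $|k+ne|^2-|k|^2$ equals the constant $\tau_{n,j}=2nj+n^2|e|^2$. Summing (9) gives
$$\begin{aligned}(i\partial_t-\tau_{n,j})r_{n,j}={}&\sum_lW^{\rm lo}_{le}\,\big(r_{n-l,j}-r_{n-l,j+l|e|^2}\big)+\sum_m\phi^{\rm lo}_m\big(D_{ne-m,j}-D_{ne-m,j+m\cdot e}\big)\\&+\sum_{k\cdot e=j}(\psi_{k+ne}-\psi_k)\alpha_{k+ne}\bar\alpha_k+\sum_{k\cdot e=j}E_{k+ne,k}.\end{aligned}$$
Let $\mathcal R=\sup_n\|(e^{it\tau_{n,j}}r_{n,j})_j\|_X$. We multiply the four terms by $e^{it\tau_{n,j}}$ and bound them in $Y$, with values in $\ell^2_j$.

*First term.* By (4), $\sum_l\sup_t|W_{le}|\lesssim1$. So this term is $\lesssim\lambda^{-1}\mathcal R$ and can be absorbed.

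*Second term.* By Lemma 2(c),
$$D_{q,j}=\mathbf 1_{q=0}\sum_{k\cdot e=j}v(k)+O(\Lambda M^{-1+\varepsilon}),\qquad v(k)=\langle k\rangle^{-2}\mathbf 1_{M/2<\langle k\rangle\le M}.$$
The main parts cancel in the difference, because
$$\sum_{k\cdot e=j}|v(k)-v(k+m)|\lesssim M^2\cdot RM^{-3}+RM\cdot M^{-2}\lesssim R/M.$$
There are $O(RM)$ values of $j$. So this term is $\lesssim R^3M^{-1/2+\varepsilon}\mathcal X$.

*Third term.* The $\ell^2$ norm of $\alpha$ on any plane is $\lesssim M^{O(\varepsilon)}$. By Cauchy–Schwarz and Step 2, this term is $\lesssim M^{O(\varepsilon)}\|\psi\alpha\|_Z\lesssim M^{-2\kappa+O(\varepsilon)}\mathcal Y$.

*Fourth term.* By (10), (11) and Cauchy–Schwarz on each plane, it is $\lesssim M^{-5\kappa+O(\gamma)}\mathcal X$.

The initial values have $\ell^2_j$ norm $\lesssim M^{O(\varepsilon)}\|w_0\|$. Lemma 5(a) therefore gives
$$\mathcal R\lesssim M^{-2\kappa+O(\gamma)}\mathcal Y.$$

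Now let $0<|m|<2R$ and write $m=ne$ with $e$ primitive. Then $(2\operatorname{Re}\bar\alpha\omega)_m=\sum_jr_{n,j}$, and the $\tau_{n,j}$ are distinct. By Lemma 5(d), its $Z$ norm is $\lesssim\lambda^{-\varepsilon}M^{-2\kappa+O(\gamma)}\mathcal Y$.

The difference $(2\operatorname{Re}\bar\alpha(w-\omega))_m$ involves only $\alpha_k$ with $k\in\mathcal B$. Lemma 5(d), (5), (10) and Cauchy–Schwarz on planes bound it by $\lambda^{-\varepsilon}M^{-5\kappa+O(\gamma)}\mathcal X$. This proves the second half of (8).

### 4.5 Proof of Proposition 4

By (4) and (8), $\|\psi a\|_Y\lesssim\lambda^{-1}\mathcal Y$. Equation (7) and Lemmas 5(a) and 7 then give $\mathcal X_1\lesssim\|w_0\|+\lambda^{-\varepsilon}\mathcal Y$. Adding (8),
$$\mathcal X\lesssim N^{3\kappa}\|w_0\|+\lambda^{-\varepsilon}\mathcal X.$$
For large $N$ the last term is absorbed. Hence $\|w\|_X+\|\phi\|_Z\lesssim N^{3\kappa+\gamma}\|w_0\|$.

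The function $F=e^{-\lambda|t|}\tilde w^{\rm ext}$ satisfies the crude bound $\|\dot F\|_{L^2}\lesssim N^C\|F\|_{L^2}$. Splitting at $|\xi|=N^{2C}$ gives $\|F\|_\infty\lesssim\sqrt{\log N}\,\|w\|_X$. Removing the weight costs $e^{\lambda T}=N^{o(1)}$. ∎

## 5. From the linear estimate to the theorem

From now on, implicit constants are independent of $N$. Write $\mathcal N_N(u)=\mathcal N_N(\Pi_Nu)$ for general $u$. For $N'>N$,
$$\|\mathcal N_{N'}-\mathcal N_N\|_{L^2(\rho;H^{-2})}\lesssim N^{-1/4}.\tag{12}$$
Indeed, every Fourier coefficient has bounded variance, which handles $\langle k\rangle>N$. For $\langle k\rangle\le N$, each Wick monomial in the difference has an index larger than $N$. By (T3) the variance is then
$$\lesssim N^{-1/2}\sum_m\langle m\rangle^{-2\beta}\big(\langle k-m\rangle^{-3/2}\langle m\rangle^{-1}+\langle k-m\rangle^{-2}\langle m\rangle^{-1/2}\big)\lesssim N^{-1/2}.$$
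Let $\mathcal N_\infty$ be the limit of $\mathcal N_N$.

**Lemma 8.** *Let $a,z\in\mathcal V_N$ with $K_\varepsilon(a)\le\Lambda$, and let $N<N'\le\infty$. Let $h=(1-\Pi_N)u$, where $u$ has law $\rho$. Then*
$$\big\|\operatorname{Re}\langle z,\mathcal N_{N'}(a+h)-\mathcal N_N(a)\rangle\big\|_{L^2(dh)}\lesssim\Lambda N^{-1/2+O(\varepsilon)}\big(\|z\|+\|V'*\operatorname{Re}(\bar az)\|\big).$$

*Proof.* It suffices to treat finite $N'$, with $h$ truncated at $N'$. The random variable is the sum of the expressions
$$\int\big(V'*\operatorname{Re}(\bar zf_1)\big)\operatorname{Re}(\bar f_2f_3),\qquad f_i\in\{a,h\}\text{ not all equal to }a,$$
Wick ordered in $h$. By (T1), we may replace the occurrences of $h$ by independent copies and drop the ordering. For a fixed function $\varphi$,
$$\mathbb E|\langle h,\varphi\rangle|^2\le N^{-2}\|\varphi\|^2,\qquad\mathbb E\Big|\int\varphi\bar hh'\Big|^2\lesssim N^{-1}\|\varphi\|^2,\qquad\mathbb E\|V'*(\bar zh)\|^2\lesssim\|z\|^2.$$
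The last bound uses (T3).

If $f_2$ or $f_3$ is Gaussian, condition on $f_1$. The second moment is
$$\lesssim(N^{-2}\|a\|_\infty^2+N^{-1})\,\mathbb E\|V'*\operatorname{Re}(\bar zf_1)\|^2.$$
Otherwise $f_1=h$, and the second moment is at most $N^{-2}\|V'*|a|^2\|_\infty^2\|z\|^2$. To finish, use $\|a\|_\infty\lesssim\Lambda N^{1/2+O(\varepsilon)}$ and $\|V'*|a|^2\|_\infty\lesssim\Lambda N^{O(\varepsilon)}$, which follow from $K_\varepsilon(a)\le\Lambda$. ∎

**Proposition 9.** *Let $0<\delta\le\varepsilon$ and $N<N'\le\infty$. Let $u(s)$, $|s|\le T$, be a random process whose law at each time has a density of $L^2(\rho)$ norm at most $D$. Suppose $a=\Pi_Nu$ is absolutely continuous and*
$$(i\partial_s+\Delta)a=\Pi_N\mathcal N_{N'}(u).$$
*Outside an event of probability $O_{T,D,\delta}(N^{-1/10})$, the inequality $\mathcal K_\delta(a(0))\le\Lambda-1$ implies*
$$\sup_{|s|,|t|\le T}\Big(\|\Psi_{t-s}a(s)-a(t)\|_{H^{-1/2-3\delta}}+|\mu_N(a(s))-\mu_N(a(0))|\Big)\lesssim N^{-\delta/100}.$$

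*Proof.* Put $y(s)=\Psi_{-s}a(s)$. We show that $y$ hardly moves.

**Step 1.** Let $F$ be real, locally Lipschitz, and supported in $\{\mathcal K_\delta\le\Lambda\}$. We claim that
$$\mathbb E\int_{-T}^T\Big|\frac d{ds}F(y(s))\Big|\,ds\lesssim N^{-0.48}\|\nabla F\|_{L^2(\nu_N)}.\tag{13}$$
The law of $y(s)$ is absolutely continuous, so the chain rule applies almost everywhere. Define $z_s$ by $z_s(\Psi_sy)=D\Psi_s(y)\,[i\nabla F(y)]$. We have
$$\dot y=D\Psi_{-s}(a)\big[-i(\Pi_N\mathcal N_{N'}(u)-\mathcal N_N(a))\big].$$
Since $D\Psi_s$ preserves the symplectic form $\operatorname{Re}\langle i\,\cdot,\cdot\rangle$,
$$\frac d{ds}F(y(s))=\operatorname{Re}\langle z_s(a),\mathcal N_{N'}(u)-\mathcal N_N(a)\rangle.$$
The right side is a function of $u(s)$ alone. Its absolute expectation is at most $D$ times its $L^2(\rho)$ norm.

Under $\rho$, the high modes are independent of $a$, and hence of $z_s(a)$. Where $z_s(a)\ne0$ we have $K_\varepsilon(a)\le\Lambda$. There Lemma 8 applies. There also $|H_N(a)|\lesssim\Lambda$, so $d\rho\lesssim e^{C\Lambda}d\nu_N$. Change variables $a=\Psi_sy$, using invariance of $\nu_N$. The square of the left side of (13) is then
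$$\lesssim N^{-1+O(\varepsilon)}\int\!\!\int_{-T}^T\Big(\|z_s(\Psi_sy)\|^2+\big\|V'*\operatorname{Re}\big(\overline{\Psi_sy}\,z_s(\Psi_sy)\big)\big\|^2\Big)ds\,d\nu_N(y).$$
By Proposition 4, the inner integral is $\lesssim N^{1/50}\|\nabla F(y)\|^2$. This proves (13).

**Step 2.** Let $\chi=\min(1,(\Lambda-\mathcal K_\delta)_+)$, and put $F_{k,t}(y)=\chi(y)(\Psi_ty)_k$ for $|t|\le T$. By Lemma 3 and Proposition 4, the gradients of $\chi$ and $F_{k,t}$ are $O(\Lambda N^{1/100})$ in $L^2(\nu_N)$.

Let $o$ and $o_k(t)$ be the oscillations of $\chi(y(s))$ and $F_{k,t}(y(s))$ over $|s|\le T$. By (13), their expectations are $O(N^{-2/5})$. Outside an event of probability $O(N^{-1/10})$, therefore,
$$o+\sum_k\langle k\rangle^{-4}\int_{-T}^To_k(t)\,dt\le N^{-3/10}.$$
By (2) and Lemma 2(a), $o_k$ is $O(\Lambda\langle k\rangle^2)$-Lipschitz in $t$. Hence $\sup_to_k(t)\lesssim N^{-1/10}\langle k\rangle^4$.

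Suppose also that $\mathcal K_\delta(a(0))\le\Lambda-1$. Then $\chi(y(0))=1$, so $\chi(y(s))\ge1-N^{-3/10}$ and $\mathcal K_\delta(y(s))\le\Lambda$ for all $s$. Thus, for all $s,s',t\in[-T,T]$,
$$|(\Psi_ty(s)-\Psi_ty(s'))_k|\lesssim\min\big(N^{-1/10}\langle k\rangle^4,\ \Lambda\langle k\rangle^{-1+\delta}\big)\le\Lambda N^{-\delta/50}\langle k\rangle^{-1+2\delta}.$$
Taking $s'=t$ gives the first assertion.

For the second, note that $\mu_N(a(s))=\mu_N(y(s))$, and take $P\approx N^{1/100}$. The last display at $t=0$ bounds the oscillation of $\mu_P(y(s))$ by $O(\Lambda P^7N^{-1/10})$. The bound $K_\delta(y(s))\le\Lambda$ gives $|(\mu_N-\mu_P)(y(s))|\lesssim\Lambda P^{-1/2+2\varepsilon}$. ∎

### Proof of Theorem 1

If $\sum_N\nu_N(E_N)<\infty$, then $\sum_N\mathbf 1_{E_N}\,d\nu_N/d\rho$ is finite almost everywhere. The densities have a positive limit, so almost every point lies in only finitely many $E_N$. We use this form of the Borel–Cantelli lemma for countably many $T\to\infty$ and $\delta\to0$.

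By Lemma 3, $\nu_N(\mathcal K_\delta>\Lambda-1)\lesssim(\log N)^{-2}$, which is summable over dyadic $N$. So, for almost every $u_0$,
$$\mathcal K_\delta(\Pi_Nu_0)\le\Lambda-1\quad\text{for all large }N.\tag{14}$$

**Convergence.** Put $a^{(N)}(t)=\Psi_t^N\Pi_Nu_0$. Apply Proposition 9 with $N'=2N$ to the process $a^{(2N)}(s)+(1-\Pi_{2N})u_0$, with $u_0$ of law $\nu_{2N}$. Its law at each time is $\nu_{2N}$. Take $s=0$ in the conclusion, and bound $\Delta_{2N}a^{(2N)}$ using (14) at level $2N$. Almost surely, for large $N$,
$$\sup_{|t|\le T}\|a^{(2N)}(t)-a^{(N)}(t)\|_{H^{-1/2-3\delta}}\lesssim N^{-\delta/100}.$$
So $a^{(N)}$ converges to a limit $a$. By Lemma 2(a), $\mu_N(u_0)$ converges almost surely to a limit $\mu$. Hence $\Phi_t^Nu_0\to u(t):=e^{-it\mu}a(t)$, which is assertion 1.

The truncated flows preserve $\nu_N$, and $\nu_N\to\nu$ in total variation. Testing against bounded continuous functions shows that $a(t)$ and $u(t)$ both have law $\nu$ when $u_0$ does.

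**The gauged equation.** By (12), (G) and invariance, for $P\le N$,
$$\int\|\mathcal N_N(a^{(N)})-\mathcal N_P(a^{(N)})\|_{L^1([-T,T];H^{-2})}\,d\nu_N\lesssim P^{-1/4}.$$
The same bound holds for $\mathcal N_\infty(a)-\mathcal N_P(a)$ under $\nu$. Let $N\to\infty$ and then $P\to\infty$ in the integral form of (2). We obtain, almost surely,
$$(i\partial_t+\Delta)a=\mathcal N_\infty(a)=\lim_P\mathcal N_P(a)\quad\text{in }L^1_{\rm loc}(\mathbb R;H^{-2}).\tag{15}$$

**Restarting at every time.** By (15), Proposition 9 applies to the process $a$ with $N'=\infty$. Almost surely, locally uniformly in $(s,t)$,
$$\Psi^N_{t-s}\Pi_Na(s)\to a(t),\qquad\mu_N(a(s))\to\mu.$$
Undoing the gauge gives
$$\Phi_t^Nu(s)\to u(t+s)\quad\text{in }H^{-1/2-},\text{ locally uniformly in }(s,t)\in\mathbb R^2.\tag{16}$$
The right side of (1) at $\Pi_Nu$ equals $\mathcal N_N(u)+\mu_N(u)\Pi_Nu$. So (15) and the convergence of the mass also give assertion 2.

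**The set $\Sigma$.** Let $\Sigma$ be the set of all $u_0\in H^{-1/2-}$ for which assertions 1 and 2 and (16) hold. By continuity in time these are countably many Borel conditions, and we have shown that $\nu(\Sigma)=1$.

If $u_0\in\Sigma$ and $s\in\mathbb R$, then (16) says that the approximations starting from $u(s)$ converge to $u(s+\cdot)$. This translated trajectory again satisfies assertion 2 and (16). Thus $u(s)\in\Sigma$ and $\Phi_t\Phi_s=\Phi_{t+s}$.

In particular, $\Phi_t$ is a Borel bijection of $\Sigma$ with inverse $\Phi_{-t}$. Since $\Phi_{-t}$ pushes $\nu$ forward to $\nu$, we have $\nu(\Phi_tE)=\nu(E)$. ∎

## Appendix: existence of the Gibbs measure

We keep $\beta=1-\varepsilon$. Put $\mathcal Q(h)=\int(V*|h|^2)|h|^2$.

**Lemma 10.** *Suppose that $\sum_m|V_m|\,|(|h|^2)_m|^2\lesssim\mathcal Q(h)$ for all trigonometric polynomials $h$. Then (G) holds.*

The hypothesis holds if all $V_k\ge0$, as for the Bessel potentials of [15]. It also holds if $V\ge c>0$ and only finitely many $V_k$ are negative, as in [7]. The proof is a short case of the variational method of [3, 7, 15].

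*Proof.* We use Talagrand's transport inequality [16] in its dual form [4]. For $F$ continuous and bounded below on $\mathcal V_N$, and $u$ distributed by the marginal of $\rho$, it states that
$$-\log\mathbb Ee^{-F(u)}\ge\mathbb E\inf_{h\in\mathcal V_N}\big(F(u+h)+\|h\|_{H^1}^2\big).$$
Put $\mathcal J=1+\mathcal Q(h)+\|h\|_{H^1}^2$. Since $V_0=1$, we have $\|h\|^4\lesssim\mathcal J$. Hence $\|h\|_{H^r}\lesssim\mathcal J^{(1+r)/4}$ for $0\le r\le1$.

Expand $H_N(u+h)$ in powers of $h$. The quartic term is $\mathcal Q(h)/2$. By Cauchy–Schwarz, the terms of degree $j\le2$ are at most $A_1(u)\|h\|_{H^{9/10}}^j\lesssim A_1\mathcal J^{19/20}$. Here $A_1$ is the weighted $\ell^2$ norm of their Wick coefficients, and by (T3)
$$\mathbb EA_1^2\lesssim\sum_{k_1-k_2+k_3=k_4}V_{k_1-k_2}^2\prod_i\langle k_i\rangle^{-9/5}\lesssim\sum_m\langle m\rangle^{-2\beta-6/5}<\infty.$$

The cubic term is $2\int U\operatorname{Re}(\bar uh)$, with $U=V*|h|^2$. The hypothesis gives $\|U\|_{H^{\beta/2}}\lesssim\mathcal J^{1/2}$. Also $\|U\|_{H^\beta}\lesssim\|h\|_{L^4}^2\lesssim\mathcal J$. Take $r=0.55$ and $A_2=\|u\|_{C^{-0.51}}$. Interpolation and the standard product estimate $\|\bar uh\|_{H^{-r}}\lesssim A_2\|h\|_{H^r}$ bound the cubic term by a constant times
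$$A_2\mathcal J^{r/\beta+(1+r)/4}\le A_2\mathcal J^{19/20}.$$

Young's inequality now gives $2H_N(u+h)+\|h\|_{H^1}^2\ge-C(1+A_1+A_2)^{20}$. By (T1), the right side has expectation bounded uniformly in $N$. Take $F=2H_N$. ∎

**Remark.** Pointwise positivity of $V$ does not imply (G). Let $V\ge0$ be smooth and vanish near $0$. Let $h\ne0$ be smooth with support so small that $V(x-y)h(x)h(y)=0$. Then $H(u+th)$ is quadratic in $t$, with leading coefficient $\int(V*|h|^2):\!|u|^2\!:$.

This coefficient has the law of $\sum_j\lambda_j(|g_j|^2-1)$, with $\lambda_j\ge0$ and $\sum_j\lambda_j=\infty$. It is therefore less than $-\|h\|_{H^1}^2$ with positive probability. The Cameron–Martin formula and Fatou's lemma, as $t\to\infty$, give $\int e^{-H}d\rho=\infty$. For such $V$ there is no Gibbs measure.
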